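\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\pf}[1]{\noindent{\it #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A Lindeberg--Feller theorem for Gaussian subordinated arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
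\maketitle

\begin{abstract}
We consider triangular arrays of arbitrary functions of Hermite rank at least $m$ of non-stationary Gaussian vectors, the $m$th powers of whose correlations have bounded row sums. If the correlations stay away from one, the central limit theorem holds if and only if Lindeberg's condition is satisfied and the fourth cumulant of the $m$th chaotic component tends to zero. If they may approach one, these two conditions are no longer sufficient. Under Lindeberg's condition and the covariance assumptions of Bardet and Surgailis (2013), the limit laws are then Gaussian mixtures, and we identify the mixing variable. Their central limit theorem is a special case. We also prove Rosenthal's inequality for such arrays and, for summable correlations that stay away from one, a Berry--Esseen bound of the optimal order $n^{-1/2}$ for all bounded measurable functions.
\end{abstract}

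\section{Introduction}

We prove three results on sums $S_n=\sum_{k=1}^n f_{k,n}(\X_n(k))$ of functions of Hermite rank at least $m$ of jointly Gaussian vectors. The first one (Proposition \ref{ros} of Section \ref{moment}) is Rosenthal's inequality, under the sole assumption that the $m$th powers of the correlations have bounded row sums. It rests on a weighted, dimension-free variant of the off-diagonal moment bounds of Taqqu (1977) and Bardet and Surgailis (2013). For a single function $f$, bounds of order $\sqrt n\|f\|_p$ are in Nourdin and Nualart (2020) and Milesis and Zheng (2026). The last paper also gives an account of a Rosenthal-type inequality of Ben Hariz and Bouzebda for stationary sequences.

\medskip
The second and main result (Theorem \ref{main}) gives necessary and sufficient conditions for the central limit theorem (CLT). For one function of a stationary sequence, the CLT is due to Breuer and Major (1983) and, in the vector case, to Arcones (1994). Its functional version was recently obtained under finite variance alone; see Mansanarez {\it et al.} (2026), Milesis and Zheng (2026) and Ben Hariz (2026). Soulier (2001) treated arrays of asymptotically independent vectors. The closest result to ours is Theorem 1 of Bardet and Surgailis (2013), a paper cited below as BS. It allows non-stationary arrays, but requires $\sqrt n f_{[\tau n],n}$ to converge in $L^2$, uniformly in $\tau$, to a continuous curve. Such compactness permits a reduction to polynomials of fixed degree. It excludes indicators of rare events, kernels with shrinking bandwidth and rapidly oscillating functions.

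It is natural to ask whether Lindeberg's condition can replace compactness. We show that it can when the correlations of distinct vectors stay away from one, and that it is then also necessary. In particular, the Lindeberg--Feller theorem holds for every scalar sequence satisfying the Breuer--Major condition (Corollary \ref{stat}). In the full generality of BS the answer is negative, even for bounded functions. The difference of two almost equal Gaussian variables can carry a third variable, shared by all such pairs, which makes the limit variance random. Theorem \ref{main}\,(iii) shows that a random variance is the only obstruction.

\medskip
The third result (Theorem \ref{BE}) concerns the rate of convergence. The bounds of Nourdin {\it et al.} (2011) and BS depend on the decay of the Hermite coefficients. Those of Nourdin {\it et al.} (2019, 2021) require a weak derivative, and those of Jirak (2026) a decay of coupling coefficients. For summable correlations that stay away from one, we obtain the rate $n^{-1/2}$ in the Kolmogorov distance for bounded measurable functions that depend arbitrarily on $k$ and $n$.

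\medskip
The proofs compare powers of $S_n$ with sums over tuples of weakly correlated indices. The comparison is the Mayer expansion of a hard-core gas (see Scott and Sokal, 2005), used much as McLeish (1974) used a product in the martingale CLT. An inequality of Chen {\it et al.} (2015) takes the place of the diagram formula. The Berry--Esseen bound also uses the repeated Cauchy--Schwarz argument of Gowers (2001).

\medskip
\noindent{\bf Notation.} A Gaussian vector $\X$ is standardized if it has zero mean and identity covariance. We write $\|f\|_q$ for the $L^q$ norm of $f(\X)$, $\|f\|=\|f\|_2$, and $|\cdot|$ for the Euclidean norm. Let $\Pi_\ell$ be the projection on the $\ell$th Wiener chaos, $\Pi_{\ge m}=\sum_{\ell\ge m}\Pi_\ell$, and so on. Thus $f$ has (Hermite) rank at least $m$ if $f=\Pi_{\ge m}f$. For $0\le t\le1$ put $P_t=\sum_\ell t^\ell\Pi_\ell$, so that $P_tf(x)=\E f(tx+\sqrt{1-t^2}\,\X)$. These operators act consistently on functions of one vector and of the whole array. We use Nelson's inequality $\|P_tf\|\le\|f\|_{1+t^2}$ and its consequence $\|\Pi_{\le\ell}f\|_q\le C_{\ell,q}\|f\|$ (Janson, 1997, Ch.~5). The polynomials $H_p(x,v)$ are defined by $\sum_pH_p(x,v)z^p/p!=e^{zx-z^2v/2}$, and $H_p(x)=H_p(x,1)$. Cumulants are denoted by $\kappa_p$ and convergence in law by $\Rightarrow$. Constants $C,c>0$ never depend on $n$.

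\section{A moment bound}\label{moment}

Let $\X_1,\dots,\X_n$ be jointly Gaussian standardized vectors of any finite dimensions. Their correlation $\rho_{jk}$ is the spectral norm of $\E\X_j\X_k^\top$, so that $\rho_{kk}=1$. We assume that, for an integer $m\ge1$,
\begin{equation}\label{row}
\max_k\sum_j\rho_{jk}^m\le\theta .
\end{equation}
No constant in this section depends on the dimensions.

\begin{prop}\label{ros}
Let $p\ge2$ and let $f_1,\dots,f_n\in L^p$ have rank at least $m$. Then
\begin{equation}\label{rosen}
\Big\|\sum_kf_k(\X_k)\Big\|_p\le C(p,m,\theta)\Big[\Big(\sum_k\|f_k\|^2\Big)^{1/2}+\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}\Big].
\end{equation}
\end{prop}

We first prove some lemmas that are used throughout the paper. By Chen {\it et al.} (2015, Theorem 1), if $\Y_1,\dots,\Y_p$ are jointly Gaussian standardized vectors whose joint covariance matrix is at most $qI$, then
\begin{equation}\label{cdp}
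\E\prod_i|g_i(\Y_i)|\le\prod_i\|g_i\|_q .
\end{equation}

\begin{lem}\label{prod}
Let the jointly Gaussian standardized vectors $\Y_1,\dots,\Y_p$ have joint covariance $I+\Gamma$. Suppose that $t_i\in[0,1]$ satisfy $|u^\top\Gamma u|\le\sum_it_i^2|u_i|^2$ for all $u=(u_1,\dots,u_p)$. Then, for $g_i\in L^2$,
$$\Big|\E\prod_ig_i(\Y_i)\Big|\le\prod_i\|P_{t_i}g_i\|.$$
The condition on $\Gamma$ holds if each $t_i^2$ is at least the sum of the correlations of $\Y_i$ with the other vectors.
\end{lem}

\pf{Proof} By continuity we may assume $t_i>0$. The matrix $\Gamma'$ with blocks $\Gamma_{ij}/(t_it_j)$ satisfies $0\le I+\Gamma'\le2I$. Let $(\Y_i')$ have covariance $I+\Gamma'$, and let the $\zeta_i$ be standardized and independent of each other and of $(\Y_i')$. Then $(\Y_i)$ has the law of $(t_i\Y_i'+\sqrt{1-t_i^2}\,\zeta_i)$. So the expectation equals $\E\prod_iP_{t_i}g_i(\Y'_i)$, and (\ref{cdp}) applies with $q=2$. The last claim follows from $2|u_i||u_j|\le|u_i|^2+|u_j|^2$. \eop

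For $p=2$ and functions of rank at least $m$ we recover the familiar bounds
\begin{equation}\label{var}
|\E f_j(\X_j)f_k(\X_k)|\le\rho_{jk}^m\|f_j\|\|f_k\|,\qquad \Big\|\sum_kf_k(\X_k)\Big\|^2\le\theta\sum_k\|f_k\|^2 .
\end{equation}
The next lemma makes no assumption on the rank.

\begin{lem}\label{lln}
For $\lambda>0$, $L\ge2$, $t\in[0,1]$ and $g,g_k\in L^2$,
\begin{align}
\|P_tg-\E g\|&\le\lambda\|g\|_1+C(\lambda,L)\,t^L\|g\|,\label{smooth}\\
\Var^{1/2}\Big(\sum_kg_k(\X_k)\Big)&\le\lambda\sum_k\|g_k\|_1+C(\lambda,m,\theta)\Big(\sum_k\|g_k\|^2\Big)^{1/2}.\label{sd}
\end{align}
\end{lem}

\pf{Proof} Define $s>0$ by $1/(1+s^2)=1-1/(2L)$. For $t\ge s$, (\ref{smooth}) is trivial. For $t<s$, the inequalities of Nelson and H\"older give
$$\|P_tg-\E g\|\le(t/s)\|P_sg\|\le(t/s)\|g\|_1^{1-1/L}\|g\|^{1/L},$$
and (\ref{smooth}) follows from Young's inequality. By Lemma \ref{prod} and (\ref{smooth}) with $L=2m$,
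$$|\Cov(g_j(\X_j),g_k(\X_k))|\le(\lambda\|g_j\|_1+C\rho_{jk}^m\|g_j\|)(\lambda\|g_k\|_1+C\rho_{jk}^m\|g_k\|).$$
Summing over $j,k$ and using (\ref{row}) gives (\ref{sd}). \eop

Fix $\eps\in(0,1)$ and write $j\sim k$ if $\rho_{jk}>\eps$. Each index has at most $\theta\eps^{-m}$ such neighbours, itself included. A tuple is {\it separated} if no two of its entries are neighbours, and $\sum'$ denotes summation over separated tuples. For $a\in\R_+^n$ put
$$b_{jk}=\rho_{jk}^{m/2}\one(\rho_{jk}\le\eps),\qquad\Delta_\eps(a)=\sum_{j,k}a_ja_kb_{jk}^2\le\theta|a|^2 .$$

\begin{lem}\label{graph}
{\rm (i)} Give each vertex $i\in\{1,\dots,p\}$ a factor $h_i$ of one of two kinds: either $h_i=b_{k_ik_{i'}}$ for some $i'\ne i$ ($i$ points to $i'$), or $h_i=u_i(k_i)$ for a vector $u_i\in\R_+^n$ ($i$ is a root). Suppose there are $r$ roots, and $s$ vertices lie on cycles. Then $r\ge1$ or $s\ge2$, and
$$\sum_{k_1,\dots,k_p}\prod_ia_{k_i}h_i\le(\theta^{1/2}|a|)^{p-r-s}\,\Delta_\eps(a)^{s/2}\prod_{i\ \mathrm{root}}\langle a,u_i\rangle .$$
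{\rm (ii)} Let $p\ge2$ and $\eps\le1/p$, and let the $f^{(i)}_k$ have rank at least $m$ and norm at most $a_k$. Then
$$\sum\nolimits'\big|\E f^{(1)}_{k_1}(\X_{k_1})\cdots f^{(p)}_{k_p}(\X_{k_p})\big|\le C(p,m,\theta)\,|a|^{p-2}\Delta_\eps(a).$$
If for some $i$ all the $f_k^{(i)}$ have rank at least $m+1$, the bound holds with an extra factor $\eps^{1/2}$.
\end{lem}

\pf{Proof} (i) As long as there is a non-root vertex to which no remaining vertex points, sum over its index. By the Cauchy--Schwarz inequality this costs at most $\theta^{1/2}|a|$. We are left with isolated roots and disjoint cycles. A cycle of length $\ell\ge2$ contributes $\mathrm{tr}\,K^\ell\le(\mathrm{tr}\,K^2)^{\ell/2}=\Delta_\eps(a)^{\ell/2}$, where $K=(\sqrt{a_ja_k}\,b_{jk})$.

(ii) Apply Lemma \ref{prod} with $t_i^2=\sum_{i'\ne i}\rho_{k_ik_{i'}}\le p\eps$. We have $\|P_{t_i}f^{(i)}_{k_i}\|\le a_{k_i}t_i^m\le Ca_{k_i}\sum_{i'\ne i}b_{k_ik_{i'}}$. Expand the product and use (i) with $r=0$. Rank $m+1$ provides one more factor $t_i$. \eop

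For $y\in\R^n$ define
$$S(y)=\sum_ky_k,\qquad V_\eps(y)=\sum_{j\sim k}y_jy_k,\qquad W_p(y)=\sum\nolimits'y_{k_1}\cdots y_{k_p}.$$

\begin{lem}\label{mayer}
We have $W_p(y)=H_p(S(y),V_\eps(y))$ for $p\le2$, and for $p\ge3$
$$|W_p(y)-H_p(S(y),V_\eps(y))|\le C(p,m,\theta,\eps)\,\max_k|y_k|\,|y|^2\,(|S(y)|+|y|)^{p-3}.$$
\end{lem}

\pf{Proof} Expand the indicator of separation, $\prod_{i<i'}(1-\one(k_i\sim k_{i'}))$, as a signed sum over graphs on $\{1,\dots,p\}$. For each graph, the sum over $k_1,\dots,k_p$ factorizes over its connected components. An isolated vertex gives $S(y)$ and an isolated edge gives $-V_\eps(y)=O(|y|^2)$. The graphs having no other components add up to $H_p(S(y),V_\eps(y))$. A component with $\ell\ge3$ vertices is $O(\sum_k|y_k|^\ell)$, since $|y_{k_1}\cdots y_{k_\ell}|\le\sum_i|y_{k_i}|^\ell$ and the number of neighbours is bounded. \eop

\pf{Proof of Proposition \ref{ros}} We pass from off-diagonal sums to the square function as in Pisier (2000), and split squares into low and high chaoses as in Milesis and Zheng (2026). If (\ref{rosen}) holds for an exponent $q$, then for functions of any rank
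\begin{equation}\label{any}
\Big\|\sum_kg_k(\X_k)\Big\|_q\le C\Big[\sum_k\|g_k\|_1+\Big(\sum_k\|g_k\|^2\Big)^{1/2}+\Big(\sum_k\|g_k\|_q^q\Big)^{1/q}\Big].
\end{equation}
Indeed, (\ref{rosen}) applies to the projection $\Pi_{\ge m}$ of the sum. The $L^q$ norm of its projection $\Pi_{<m}$ is at most $C$ times the $L^2$ norm of the sum, which (\ref{sd}) controls.

We treat $p=2,4,8,\dots$ by induction, starting from (\ref{var}). Let $p\ge4$ and $\xi_k=f_k(\X_k)$, and normalize so that the bracket in (\ref{rosen}) equals $1$. Then $\sum_k\E|\xi_k|^q\le1$ for $2\le q\le p$. Take $\eps=1/p$. Lemma \ref{mayer} gives $|W_p(\xi)-S(\xi)^p|\le C|\xi|^2(|S(\xi)|+|\xi|)^{p-2}$, whence $S(\xi)^p\le2W_p(\xi)+C|\xi|^p$. Now $|\E W_p(\xi)|\le C$ by Lemma \ref{graph}, and $\E|\xi|^p\le C$ by (\ref{any}) with $q=p/2$ and $g_k=f_k^2$.

For general $p$, take a power of two $q\ge p$. View $f=(f_k)$ as a function on the disjoint union of $n$ Gaussian spaces, with $L^2$ and $L^p$ norms at most $1$, and put $Tg=\sum_k\Pi_{\ge m}g_k(\X_k)$. The set $A=\{|f|>1\}$ has measure at most $1$. The case of exponent $q$ gives $\|T(f\one_{A^c})\|_q\le C$ and shows that $T:L^q(A)\to L^q$ is bounded. So is $T:L^2(A)\to L^2$. By the Riesz--Thorin theorem, $\|T(f\one_A)\|_p\le C$. \eop

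Finally, these bounds can be applied to products over non-degenerate pairs.

\begin{lem}\label{pairs}
Let $\mathcal E$ be a set of pairs $e=(j,k)$ in which each index occurs at most $D$ times. Suppose that for $e\in\mathcal E$ the nonzero eigenvalues of the covariance matrix of $(\X_j,\X_k)$ are at least $\eta>0$. Let $\Y_e$ be an orthonormal basis of the span of the coordinates of $\X_j$ and $\X_k$. Then $(\Y_e)_{e\in\mathcal E}$ satisfies (\ref{row}) with a constant depending only on $m,\theta,D,\eta$.
\end{lem}

\pf{Proof} A variable of unit variance in the span can be written as $u^\top(\X_j,\X_k)$ with $|u|^2\le1/\eta$. Hence the correlation of $\Y_e$ and $\Y_{e'}$ is at most $(2/\eta)\max_{j\in e,j'\in e'}\rho_{jj'}$. \eop

\section{A Lindeberg--Feller theorem for functions of Gaussian vectors}\label{clt}

Let $(\X_n(k))_{1\le k\le n}$ be a triangular array of jointly Gaussian standardized vectors in $\R^\nu$, with $\nu$ fixed, and let $f_{k,n}\in L^2$ have rank at least $m\ge1$. We usually drop the index $n$ and write
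$$\X_k=\X_n(k),\qquad\xi_k=f_{k,n}(\X_k),\qquad a_k=\|f_{k,n}\|,\qquad S_n=\sum_k\xi_k .$$
The normalization is thus included in the functions. Throughout this section we assume that (\ref{row}) holds with $\theta$ independent of $n$, and that
\begin{equation}\label{stand}
\sup_n\sum_ka_k^2<\infty,\qquad\max_ka_k\to0,\qquad\E S_n^2\to\sigma^2 .
\end{equation}
The question is when
\begin{equation}\label{CLT}
S_n\Rightarrow\mathcal N(0,\sigma^2).
\end{equation}
Define the lowest chaotic component and the centered local quadratic variation by
$$Q_n=\Pi_mS_n,\qquad U_n=\sum_{j,k:\,\rho_{jk}>1/2}(\xi_j\xi_k-\E\xi_j\xi_k),$$
and introduce the following conditions:
\begin{itemize}
\item[(L)] $\sum_k\E[\xi_k^2\one(|\xi_k|>\delta)]\to0$ for every $\delta>0$;
\item[(Q)] $\kappa_4(Q_n)\to0$;
\item[(U)] $U_n\to0$ in probability;
\item[(T)] $\lim_{\eps\to0}\limsup_n\Delta_\eps(a)=0$, where $\Delta_\eps(a)=\sum_{j,k:\,\rho_{jk}\le\eps}a_ja_k\rho_{jk}^m$.
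\end{itemize}

\begin{thm}\label{main}
Assume (\ref{row}) and (\ref{stand}).
\begin{enumerate}
\item[(i)] If $\rho_*:=\sup_n\max_{j\ne k}\rho_{jk}<1$, then (\ref{CLT}) holds if and only if {\rm (L)} and {\rm (Q)} hold.
\item[(ii)] If {\rm (L)} and {\rm (U)} hold, then (\ref{CLT}) holds if and only if {\rm (Q)} holds.
\item[(iii)] Let $m\ge2$ and assume {\rm (L)} and {\rm (T)}. Let $L_n$ be any linear functionals of the $n$th row with bounded variances. Then, for every $t\in\R$,
\begin{equation}\label{mix}
\E\exp(\ii L_n+\ii tS_n)-\E\exp\big(\ii L_n-\tfrac12t^2(\sigma^2+U_n)_+\big)\to0 .
\end{equation}
Moreover, (\ref{CLT}) holds if and only if {\rm (U)} holds.
\end{enumerate}
\end{thm}

Condition (Q) is automatic for $m=1$, and (T) is automatic if the ranks exceed $m$. If $\rho_{jk}\le\rho(j-k)$ with $\sum_j\rho(j)^m<\infty$, then (T) holds because $\Delta_\eps(a)\le|a|^2\sum_j\min(\rho(j),\eps)^m$. The next proposition gives further criteria.

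\begin{prop}\label{crit}
Condition {\rm (T)} implies {\rm (Q)}. Under {\rm (L)}, each of the following implies {\rm (U)}:
\begin{itemize}
\item[{\rm (G)}] the nonzero eigenvalues of the covariance matrices of the pairs $(\X_j,\X_k)$ are bounded away from zero, uniformly in $j,k,n$;
\item[{\rm (H)}] $\lim_{N\to\infty}\limsup_n\sum_k\|\Pi_{>N}f_{k,n}\|^2=0$.
\end{itemize}
\end{prop}

\begin{rem}{\rm
In Theorem 1\,(ii) of BS the family $\{\sqrt nf_{k,n}\}$ is relatively compact in $L^2$, which gives (L) and (H). Its covariance assumptions are (\ref{row}) and $\sup_nn^{-1}\sum_{|j-k|>K}\rho_{jk}^m\to0$ as $K\to\infty$. They give (T), since $\Delta_\eps(a)\le C(2K+1)\eps^m+Cn^{-1}\sum_{|j-k|>K}\rho_{jk}^m$. That result is therefore contained in Theorem \ref{main}\,(ii).}
\end{rem}

\begin{rem}{\rm
Under (L) alone, part (iii) applies to $S_n-Q_n$ with $m+1$ in place of $m$, along subsequences on which its variance converges. For $m=1$, the choice $L_n=tQ_n$ then describes all limit laws of $S_n$. For $m\ge2$, when both (T) and (U) fail, we do not determine the joint limit of $Q_n$ and $S_n-Q_n$.}
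\end{rem}

\begin{cor}\label{stat}
Let $(\X_k)_{k\in\Z}$ be a stationary sequence of standardized Gaussian vectors with $\sum_j\rho_{0j}^m<\infty$. Let $f_{k,n}$ be any functions of rank at least $m$ satisfying (\ref{stand}). Then {\rm (L)} implies (\ref{CLT}). If $\nu=1$, then {\rm (L)} is equivalent to (\ref{CLT}).
\end{cor}

\pf{Proof of Corollary \ref{stat}} Condition (T) holds, hence so does (Q). Condition (G) holds because $\rho_{0j}>1/2$ for only finitely many $j$. If $\nu=1$ and $\rho_{0j}=1$ for some $j\ne0$, the correlation equals $1$ at all multiples of $j$, which is impossible. Thus $\rho_*<1$. \eop

\pf{Proof of Proposition \ref{crit}} We begin with a reduction that also serves for the theorem. Call the array {\it regular} if $\sum_k\E|\xi_k|^q\to0$ for every $q>2$. Arrays of polynomials of bounded degree are regular. Under (L), choose $\delta_n\to0$ with $\sum_k\E[\xi_k^2\one(|\xi_k|>\delta_n)]\to0$, and consider the rank-preserving truncation $\xi_k'=\Pi_{\ge m}[\xi_k\one(|\xi_k|\le\delta_n)]$ (cf.\ Milesis and Zheng, 2026). Then
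$$\|\xi'_k\|\le a_k,\qquad\sum_k\|\xi_k-\xi_k'\|^2\to0,\qquad\sum_k\E|\xi_k'|^q\le C\delta_n^{q-2}.$$
Replacing $\xi$ by $\xi'$ changes $S_n$ by $o(1)$ in $L^2$, $Q_n$ by $o(1)$ in $L^4$ and $U_n$ by $o(1)$ in $L^1$, and it preserves (T). So under (L) we may assume that the array is regular.

For a regular array, $S_n$ and $|\xi|$ are bounded in every $L^q$ by (\ref{rosen}) and (\ref{any}), and $\mu:=\max_k|\xi_k|\to0$ in every $L^q$. For a set of pairs as in Lemma \ref{pairs}, we have $\sum_{\mathcal E}\|\xi_j\xi_k\|_1\le C$ and $\sum_{\mathcal E}\|\xi_j\xi_k\|^2\to0$. Since $\lambda$ in (\ref{sd}) is arbitrary,
\begin{equation}\label{pairlln}
\Var\Big(\sum_{(j,k)\in\mathcal E}\xi_j\xi_k\Big)\to0 .
\end{equation}
This proves that (G) implies (U). It also applies to the pairs with $\eps<\rho_{jk}\le1/2$. Together with Lemma \ref{mayer}, it shows that for fixed $\eps\le1/2$, in every $L^q$,
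\begin{equation}\label{WH}
V_\eps(\xi)=\E V_\eps(\xi)+U_n+o(1),\qquad W_p(\xi)=H_p(S_n,\E V_\eps(\xi)+U_n)+o(1).
\end{equation}
We also note that $|\E V_\eps(\xi)-\E S_n^2|\le\Delta_\eps(a)$, by (\ref{var}).

Assume (H). Replacing $\xi_k$ by $\Pi_{\le N}\xi_k$ changes $U_n$ in $L^1$ by at most $C(\sum_k\|\Pi_{>N}\xi_k\|^2)^{1/2}$. So it suffices to treat polynomials of degree at most $N$. Write $f_k=P_{1/2}g_k$ with $\|g_k\|\le2^Na_k$, and put $\tilde\X_k=(\X_k+\sqrt3\,\zeta_k)/2$ with independent standardized $\zeta_k$. For $j\ne k$ the new correlations are $\rho_{jk}/4$, and $\xi_j\xi_k$ is the conditional expectation of $g_j(\tilde\X_j)g_k(\tilde\X_k)$ given the original array. Thus (\ref{pairlln}) for the new array controls the off-diagonal part of $U_n$. The diagonal part is covered by (\ref{pairlln}) directly. This proves (U).

Assume (T). The array $(\Pi_m\xi_k)$ is regular and satisfies (U), as just shown. By (\ref{WH}) and Lemma \ref{graph}\,(ii), $\kappa_4(Q_n)=\E H_4(Q_n,\E Q_n^2)=O(\Delta_\eps(a))+o(1)$, with a constant independent of $\eps$. This gives (Q). \eop

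\pf{Proof of Theorem \ref{main}} We prove (ii), (iii) and (i), in this order.

\smallskip
\noindent(ii) We may assume that the array is regular. Put $q_k=\Pi_m\xi_k$, $\tau_n^2=\E S_n^2-\E Q_n^2$ and $v=\E V_\eps(q)$; then $|v|\le\theta|a|^2$. The functions $\xi_k-q_k$ have rank at least $m+1$. Hence Lemma \ref{graph}\,(ii) gives $\E W_p(\xi)-\E W_p(q)=O(\eps^{1/2})$, and orthogonality of the chaoses gives $\E V_\eps(\xi)=v+\tau_n^2+O(\eps)$. Both arrays satisfy (U). So (\ref{WH}) yields, for each $p$ and small $\eps$,
$$\E H_p(S_n,v+\tau_n^2)-\E H_p(Q_n,v)=O(\eps^{1/2})+o(1).$$
Use the identity $H_p(x,w)=\sum_i\binom p{2i}(2i-1)!!\,v^iH_{p-2i}(x,v+w)$, and let $n\to\infty$ and then $\eps\to0$. We get $\E H_p(S_n,\tau_n^2)-\E Q_n^p\to0$ for all $p$. Taking logarithms of the formal generating series,
$$\kappa_p(S_n)-\kappa_p(Q_n)\to0\qquad(p\ge3).$$
All moments of $S_n$ are bounded, so (\ref{CLT}) implies (Q). Conversely, a sequence in a fixed chaos with convergent variances and $\kappa_4\to0$ is asymptotically normal (Nualart and Peccati, 2005). Thus (Q) implies $\kappa_p(Q_n)\to0$ for all $p\ge3$, and (\ref{CLT}) follows by the method of moments.

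\smallskip
\noindent(iii) Again the array may be assumed regular.

\smallskip
{\it Step 1: correlations with a space of bounded dimension.} Let $Z$ be a linear functional of the array with unit variance, and put $\beta_l=|\E Z\X_l|$. Write $\beta_l=\E ZY_l$, where $Y_l$ is a linear functional of $\X_l$ with unit variance. For $u\in\R_+^n$, (\ref{var}) gives
$$\sum_lu_l\beta_l^m=\frac1{m!}\E\Big[H_m(Z)\sum_lu_lH_m(Y_l)\Big]\le\theta^{1/2}|u|.$$
Hence $\sum_l\beta_l^{2m}\le\theta$, and $\omega:=\sum_la_l\beta_l^m$ is bounded. Next, $\omega=\E[Z\sum_la_l\beta_l^{m-1}Y_l]$. Splitting according to whether $j\sim l$, and using $m\ge2$ and H\"older's inequality,
$$\omega^2\le\sum_{j,l}a_ja_l(\beta_j\beta_l)^{m-1}\rho_{jl}\le\theta\eps^{-m}\sum_la_l^2\beta_l^2+\omega^{2-2/m}\Delta_\eps(a)^{1/m}.$$
Here $\sum_la_l^2\beta_l^2\le\theta^{1/m}(\sum_la_l^{2m/(m-1)})^{1-1/m}\to0$. By (T), $\omega\to0$ uniformly in $Z$. Now let $\mathcal H$ be a space of linear functionals of bounded dimension, and let $\beta_l$ be the correlation of $\X_l$ with an orthonormal basis of $\mathcal H$. Summing over this basis we obtain, uniformly in $\mathcal H$,
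\begin{equation}\label{beta}
\sum_l\beta_l^{2m}\le C,\qquad\sum_la_l\beta_l^m\to0 .
\end{equation}

{\it Step 2: conditioning.} Put $V=V_{1/2}(\xi)$, so that $U_n=V-\E V$. We claim that for all integers $p\ge1$ and $s,d\ge0$,
\begin{equation}\label{orth}
\E\big[L_n^sV^dH_p(S_n,\sigma^2+U_n)\big]\to0 .
\end{equation}
Fix a small $\eps$. Write $V^d=\sum_\alpha\xi_\bj\xi_\bk$, where $\alpha=(\bj,\bk)$ runs over the pairs of $d$-tuples with $\rho_{j_ik_i}>1/2$ for all $i$, and $\xi_\bk=\prod_i\xi_{k_i}$. Each $\bk$ occurs with at most $(2^m\theta)^d$ tuples $\bj$, and conversely. We have $\sum_\alpha|\xi_\bj\xi_\bk|\le C|\xi|^{2d}$, and the terms with non-separated $\bk$ contribute at most $C_\eps\mu^2|\xi|^{2d-2}$. We discard these terms.

Let $\mathcal H_\alpha$ be spanned by $L_n$ and the coordinates of all the $\X_{j_i}$ and $\X_{k_i}$. Let $\beta_l$ be the corresponding correlations, and put $\xi^\alpha_l=\xi_l\one(\beta_l\le\eps)$. By (\ref{beta}), at most $C_\eps$ entries are removed. So Lemma \ref{mayer} gives
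$$\max_\alpha|W_p(\xi^\alpha)-H_p(S_n,V_\eps(\xi))|\le C_\eps\,\mu\,(|S_n|+|\xi|)^{p-1}.$$
In view of (\ref{WH}), the left side of (\ref{orth}) equals $\sum_\alpha\E[L_n^s\xi_\bj\xi_\bk W_p(\xi^\alpha)]+O(\Delta_\eps(a))+o(1)$. Condition on $\mathcal H_\alpha$, apply the Cauchy--Schwarz inequality, and note that $\sum_\alpha\E[L_n^{2s}\xi_\bj^2]\le C\E[L_n^{2s}|\xi|^{2d}]\le C$. It remains to prove that $\lim_{\eps\to0}\limsup_n\Sigma=0$, where
$$\Sigma=\sum_\alpha\E\big[\xi_\bk^2\,\E(W_p(\xi^\alpha)\mid\mathcal H_\alpha)^2\big]=\sum_\alpha\sum_\bl\E\big[\xi_\bk^2\,\xi_{l_1}\cdots\xi_{l_p}\,\xi'_{l_{p+1}}\cdots\xi'_{l_{2p}}\big].$$
Here $\xi'_l=f_l(\X_l')$, where $\X'$ is a conditionally independent copy of the array given $\mathcal H_\alpha$. Both halves of $\bl=(l_1,\dots,l_{2p})$ are separated, and $\beta_{l_i}\le\eps$ for all $i$.

\smallskip
{\it Step 3: the bound on $\Sigma$.} Consider the $d+2p$ Gaussian vectors in one term. The correlation of $\X_l$ and $\X'_{l'}$ is at most $\beta_l\beta_{l'}$. Every other correlation equals the corresponding $\rho$ and is at most $\eps$. Use $2\beta\beta'xy\le\beta^2x^2+\beta'^2y^2$ and, for a pair $(k,l)$, $2\rho xy\le\rho^{1/2}x^2+\rho^{3/2}y^2$. For small $\eps$, Lemma \ref{prod} then applies with
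$$t^2=\sum_x\rho_{kx}^{1/2}\ \ \text{for an entry $k$ of $\bk$},\qquad t^2=p\beta_l^2+\sum_{l'}\rho_{ll'}+\sum_k\rho_{lk}^{3/2}\ \ \text{for an entry $l$ of $\bl$}.$$
In these sums $x$ runs over the other entries of $(\bk,\bl)$, $l'$ over the other entries in the same half of $\bl$, and $k$ over the entries of $\bk$. Put $v_k=\|\xi_k^2\|$, so that $|v|\to0$. By (\ref{smooth}) with $L=4m$, the term is bounded in absolute value by
$$C\prod_{k\in\bk}\Big(a_k^2+v_k\sum_x\rho_{kx}^m\Big)\prod_{l\in\bl}a_l\Big(\beta_l^m+\sum_{l'}b_{ll'}+\eps^{m/4}\sum_kb_{lk}\Big).$$
Expand the products. Suppose first that every $k$ takes the factor $a_k^2$. For fixed $\alpha$, Lemma \ref{graph}\,(i) and (\ref{beta}) bound the sum over $\bl$ by $C(\Delta_\eps(a)+\eps^{m/4})+o(1)$. Moreover $\sum_\alpha\prod_ka_k^2\le C$. These constants do not depend on $\eps$.

Suppose next that some $k$ takes a factor $v_k\rho_{kx}^m$; we say that it points to $x$. Let $M$ be the set of entries of $\bl$ to which some $k$ points, and bound their brackets by $C$. For fixed $\alpha$ and fixed indices in $M$, the sum over the other entries of $\bl$ is at most $C$ by Lemma \ref{graph}\,(i), a vertex that points to a fixed index being a root. The sum over $\bj$ now costs only a constant.

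We are left with a graph on the entries of $\bk$ and $M$, with edge factors $\rho^m$ and vertex weights $a_k^2$, $v_k$ or $a_l$. An isolated vertex has weight $a_k^2$, whose sum is bounded. There is at least one larger component, and each such component contains a weight $v_k$. In such a component keep a spanning tree, sum out its leaves using (\ref{row}), and use $\sum_{j,k}x_jy_k\rho_{jk}^m\le\theta|x||y|$ for the last edge. This bounds its sum by $C$ times the product of the Euclidean norms of its weights, which tends to $0$. By (T), this completes the proof of (\ref{orth}).

\smallskip
{\it Step 4: the limit.} Along a subsequence let $(L_n,U_n,S_n)\Rightarrow(L,U,S)$; all moments converge. The variable $L$ is Gaussian. The variable $U$ is bounded, since $|U_n|\le C(|\xi|^2+|a|^2)$ and $|\xi|^2-|a|^2\to0$ by (\ref{sd}). So polynomials are dense in the $L^2$ space of the law of $(L,U)$, and (\ref{orth}) gives $\E[H_p(S,\sigma^2+U)\mid L,U]=0$ for all $p\ge1$. Thus $\sigma^2+U=\E[S^2\mid L,U]\ge0$, and given $(L,U)$ the variable $S$ has the moments, hence the law, of $\mathcal N(0,\sigma^2+U)$. This proves (\ref{mix}). Finally $\E U=0$, so by Jensen's inequality $\E e^{-t^2U/2}=1$ for all $t$ if and only if $U=0$.

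\smallskip
\noindent(i) If $\rho_*<1$ then (G) holds. By (ii) and Proposition \ref{crit}, we need only show that (\ref{CLT}) implies (L). In doing so we may pass to subsequences. So let $\Lambda_n=\sum_k\PP(\xi_k\in\cdot)$ converge vaguely on $\R\setminus\{0\}$ to a measure $\Lambda$. By (\ref{stand}), $\int x^2\,d\Lambda_n\le C$ and $\int x^2\,d\Lambda<\infty$.

\smallskip
{\it Step 1: the large terms form a Poisson process.} Let $\psi:\R\to[0,1]$ vanish near $0$. Put $y_k=\psi(\xi_k)$ and $w_k=\E y_k$, so that $\|y_k\|^2\le w_k\le Ca_k^2$. By (\ref{any}), $S(y)$ is bounded in every $L^q$. For $j\ne k$, Lemma \ref{prod} and Nelson's inequality give $\E y_jy_k\le(w_jw_k)^{1/(1+\rho_*)}$. Since $\rho_*<1$, it follows that $\sum_{j\sim k,\,j\ne k}\E y_jy_k\to0$ for fixed $\eps$. Therefore the sum of $y_{k_1}\cdots y_{k_p}$ over distinct indices differs from $W_p(y)$ by $o(1)$ in $L^1$.

For a separated tuple put $t_i^2=\sum_{i'\ne i}\rho_{k_ik_{i'}}\le p\eps\le1$. By Lemma \ref{prod} and (\ref{smooth}),
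$$\Big|\E\prod_iy_{k_i}-\prod_iw_{k_i}\Big|\le\sum_{\emptyset\ne I\subset\{1,\dots,p\}}\ \prod_{i\notin I}w_{k_i}\prod_{i\in I}\big(\lambda w_{k_i}+C_\lambda t_i^{m+1}a_{k_i}\big).$$
By Lemma \ref{graph}\,(i), for $\lambda\le1$ the sum of the right side over separated tuples is at most $C\lambda+C_\lambda\eps^{1/2}$. Also $W_p(w)=S(w)^p+o(1)$. Let $n\to\infty$, then $\eps\to0$, then $\lambda\to0$. We get
$$\E\sum_{k_1,\dots,k_p\ \mathrm{distinct}}y_{k_1}\cdots y_{k_p}-S(w)^p\to0 .$$
Bonferroni's inequalities now give $\E\prod_k(1-y_k)-e^{-S(w)}\to0$. This is convergence of Laplace functionals: the points $\xi_k$ converge on $\R\setminus\{0\}$ to a Poisson process with intensity $\Lambda$.

\smallskip
{\it Step 2: a decomposition of $S_n$.} Put $h_k=\xi_k\one(|\xi_k|>\delta)$ and $J_n=\sum_k(h_k-\E h_k)$, where $\Lambda(\{-\delta,\delta\})=0$. By Step 1 and the bound on $\int x^2\,d\Lambda_n$, the variable $J_n$ converges to the centered compound Poisson law with L\'evy measure $\one(|x|>\delta)\Lambda$. Moreover $\sum_k\|h_k\|_1\le C/\delta$ and $\|P_{1/2}h_k\|\le\|h_k\|_{5/4}\le a_k(a_k/\delta)^{3/5}$. Applying (\ref{sd}) to the functions $P_{1/2}h_k$, we obtain
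\begin{equation}\label{high}
\sum_k\|P_{1/2}h_k\|^2\to0,\qquad\|P_{1/2}J_n\|\to0 .
\end{equation}
Now let $\delta=\delta_n\to0$ so slowly that (\ref{high}) still holds and $J_n\Rightarrow J$, where $\log\E e^{\ii tJ}=\int(e^{\ii tx}-1-\ii tx)\,d\Lambda$. For fixed $N$, (\ref{high}) also holds with $\Pi_{\le N}$ in place of $P_{1/2}$, because $\|\Pi_{\le N}g\|\le2^N\|P_{1/2}g\|$.

The array $\Pi_{>m}(\xi_k-h_k)$ is regular and has no $m$th chaos. By (ii), its sum $R_n$ has a Gaussian limit along a subsequence. In $L^2$,
\begin{equation}\label{dec}
S_n-R_n=Q_n+J_n+o(1),\qquad P_{1/2}(S_n-R_n)=2^{-m}Q_n+o(1).
\end{equation}

{\it Step 3: the large terms vanish.} Let $(S,R,Q,J)$ be a joint subsequential limit. Call a variable $Z$ sub-Gaussian if $\E e^{uZ}\le Ce^{Cu^2}$ for all real $u$. Such variables form a linear space, which contains $S-R$. By (\ref{dec}) and Jensen's inequality for $P_{1/2}$, we have $\E\phi(2^{-m}Q)\le\E\phi(S-R)$ for convex Lipschitz $\phi$. By monotone convergence this extends to $\phi(x)=e^{ux}$. So $Q$ is sub-Gaussian, and so is $J=S-R-Q$. But $\log\E e^{uJ}=\int(e^{ux}-1-ux)\,d\Lambda$ (Sato, 1999, Theorem 25.17), which forces $\Lambda=0$.

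Thus $J_n\to0$ in probability. The sequence $S_n^2$ is uniformly integrable by (\ref{stand}) and (\ref{CLT}), while $R_n$ and $Q_n$ are bounded in $L^4$. So (\ref{dec}) gives $\E J_n^2\to0$. Choose $N>m$ with $\theta\rho_*^{N-m}\le1/2$. By the first bound in (\ref{var}), applied with $N$ in place of $m$,
$$\E J_n^2\ge\|\Pi_{>N}J_n\|^2\ge\frac12\sum_k\|\Pi_{>N}h_k\|^2=\frac12\sum_k\E[\xi_k^2\one(|\xi_k|>\delta_n)]-o(1).$$
This proves (L) and the theorem. \eop

\section{A Berry--Esseen bound for bounded measurable functions}\label{berry}

\begin{thm}\label{BE}
Let $\X_1,\dots,\X_n$ be jointly Gaussian standardized vectors in $\R^\nu$ with $\rho_{jk}\le\rho(j-k)$, where
$$\theta:=\sum_{j\in\Z}\rho(j)<\infty,\qquad\rho_*:=\sup_{j\ne0}\rho(j)<1 .$$
Let $g_1,\dots,g_n$ be measurable functions with $|g_k|\le1$ and $\E g_k(\X_k)=0$. Suppose that $S_n=n^{-1/2}\sum_kg_k(\X_k)$ has variance $\sigma_n^2\ge\sigma_0^2>0$. Then, with $\Phi$ the standard normal distribution function,
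$$\sup_{x\in\R}|\PP(S_n\le\sigma_nx)-\Phi(x)|\le C(\rho,\nu,\sigma_0)\,n^{-1/2}.$$
\end{thm}

Signs of independent variables show that the order is optimal. The covariance matrix of the whole array may be singular. We do not know whether bounded third moments can replace $|g_k|\le1$, and we give no rate for non-summable correlations.

We may assume that $n$ is large. Fix $0<\gamma<\min(\sigma_0^2/4,1-\rho_*)$ and $K$ with $\sum_{|j|>K}\rho(j)\le\gamma$. In this section $j\sim k$ means $|j-k|\le K$, and $V(y)$ and $W_p(y)$ refer to this relation. Put $\delta^2=\sigma_0^2/(2\theta)$ and call $k$ {\it good} if $\|g_k\|\ge\delta$. By (\ref{var}), at least $\delta^2n$ indices are good. Fix an integer $D\ge4(4K+2)/\delta^2$. A {\it class} is a residue class modulo $D$ in $\{1,\dots,n\}$.

\begin{lem}\label{decay}
Let $B$ be a union of one or two classes, and let $G$ be a square integrable function of $\X_B=(\X_k)_{k\in B}$. Let $|\phi_k|\le1$, with $\phi_k=e^{\ii\tau g_k}$ for all but at most three $k$. Then, for $|\tau|\le2^{-D}$,
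$$\Big|\E\Big[G\prod_k\phi_k(\X_k)\Big]\Big|\le\|G\|\,e^{-cn\tau^2}.$$
\end{lem}

\pf{Proof} The classes within distance $K$ of $B$ contain at most $\delta^2n/2$ indices. So some class $A$ at distance more than $K$ from $B$ contains at least $\delta^2n/(2D)$ good indices. Put $B_1=B$, and let $B_2,\dots,B_r$ be the classes outside $A\cup B$. In $A\cup B_i$, each index has at most one other index within distance $K$. So the covariance matrix of $\X_{A\cup B_i}$ is at least $s_0I$, where $s_0=1-\rho_*-\gamma\in(0,1)$.

Let $C_i$ be the conditional covariance of the whole array $\X$ given $\X_{B_i}$. Let $N_i$ consist of its columns indexed by $A$, and let $M_i\ge s_0I$ be its $A\times A$ block. Put $s=s_0/r$ and $\X^i=\sqrt s\,N_iM_i^{-1}\zeta^i$, with independent standardized $\zeta^i$. Then $\X^i$ vanishes on $B_i$, equals $\sqrt s\,\zeta^i$ on $A$, and
$$\Cov\,\X^i\le r^{-1}N_iM_i^{-1}N_i^\top\le r^{-1}C_i\le r^{-1}\Cov\,\X .$$
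We may therefore write $\X=\X^0+\X^1+\dots+\X^r$, with a further independent Gaussian array $\X^0$.

The integrand is $FF_1\cdots F_r$, where $F=\prod_{k\in A}\phi_k(\X_k)$, the factor $F_i$ does not depend on $\zeta^i$, $|F_1|\le|G|$, and $|F_i|\le1$ for $i\ge2$. Apply the Cauchy--Schwarz inequality $r$ times. The $i$th application removes $F_i$ and replaces $\zeta^i$ by two independent copies $\zeta^{i,0},\zeta^{i,1}$. Given $\X^0$, the resulting expectation factorizes over $k\in A$, and we get
$$|\E FF_1\cdots F_r|\le\|G\|\Big(\E\prod_{k\in A}\chi_k(\X^0_k)\Big)^{2^{-r}}.$$
Each $\chi_k$ is an average of squared moduli, and $0\le\chi_k\le1$. When $\phi_k=e^{\ii\tau g_k}$,
$$\chi_k=\E[\cos(\tau d_k)\mid\X_k^0],\qquad d_k=\sum_{\omega\in\{0,1\}^r}(-1)^{\omega_1+\dots+\omega_r}g_k\Big(\X_k^0+\sqrt s\sum_i\zeta_k^{i,\omega_i}\Big).$$
For these $k$ we have $|\tau d_k|\le1$, so $\E\chi_k\le1-\tau^2\E d_k^2/4$. The covariance of $\X_A^0$ is at most $\theta I$ and has diagonal blocks $(1-s_0)I$. Hence (\ref{cdp}) with $q=\theta/(1-s_0)$ gives $\E\prod_k\chi_k\le\prod_k(\E\chi_k)^{1/q}$.

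It remains to show that $\E d_k^2\ge c$ for good $k$. Expanding the square,
$$\E d_k^2=2^r\sum_\ell\pi_\ell\|\Pi_\ell g_k\|^2,\qquad\pi_\ell=\sum_{i=0}^r(-1)^i\binom ri(1-is)^\ell .$$
Here $\pi_\ell$ is the probability that $r$ disjoint events of probability $s$ all occur in $\ell$ independent trials. So $\pi_\ell\ge r!\,s^r$ for $\ell\ge r$, and $\E d_k^2\ge c\|\Pi_{\ge r}g_k\|^2$. Finally, $\|\Pi_{\ge r}g\|$ is bounded away from zero over all centered $g$ with $|g|\le1$ and $\|g\|\ge\delta$. Otherwise a sequence of such functions would converge in $L^2$ to a polynomial on $\R^\nu$ that is bounded, centered and nonzero. \eop

\pf{Proof of Theorem \ref{BE}} Put $\xi_k=n^{-1/2}g_k(\X_k)$ and $\varphi(t)=\E e^{\ii tS_n}$. By Lemma \ref{decay}, $|\varphi(t)|\le e^{-ct^2}$ for $|t|\le2^{-D}\sqrt n$. By Esseen's smoothing inequality, it therefore suffices to prove that for fixed $M$ and $|t|\le M\sqrt{\log n}$,
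\begin{equation}\label{goal}
|\varphi(t)-e^{-t^2\sigma_n^2/2}|\le Cn^{-1/2}(t^2+|t|^3)e^{-ct^2}+Cn^{-1}(t^4+t^6).
\end{equation}

Let $Z(y)=\sum_{p\ge0}(\ii t)^pW_p(y)/p!$, where $|y_k|\le n^{-1/2}$. The same sums over indices up to $k$ satisfy $Z_k=Z_{k-1}+\ii ty_kZ_{k-K-1}$, with $Z_k=1$ for $k\le0$. By induction, $|Z_k/Z_{k-1}-1|\le2|ty_k|\le1/2$ for complex $|t|\le c\sqrt n$. So $\log Z(y)$ is analytic and $O(n)$ in this disc. On half the disc, Cauchy's estimates give
$$\log Z(y)=\ii tS(y)+\tfrac12t^2V(y)+t^3T(y)+O(t^4/n).$$
By the graph expansion in the proof of Lemma \ref{mayer}, $T(y)$ comes from the connected graphs on three vertices. It is thus a combination of $O(n)$ monomials $y_jy_ky_l$ with bounded coefficients.

Write $V(\xi)=v+U$ with $v=\E V(\xi)$. Grouping the pairs $j\sim k$ by their classes, we write $U$ as a sum of at most $D^2$ centered terms, each depending on one or two classes. By Lemma \ref{pairs} and Proposition \ref{ros} with $m=1$, each term is $O(n^{-1/2})$ in every $L^q$. In the range of (\ref{goal}), the event $t^2|U|>1$ thus has probability smaller than any power of $n^{-1}$. Since $|U|\le C$, we always have $e^{t^2|U|}\le n^C$. So $\E e^{t^2|U|}\le C$, and $|e^x-1-x|\le|x|^2e^{|x|}$ yields
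\begin{equation}\label{exp}
e^{-t^2v/2}\,\E Z(\xi)=\varphi(t)+\E\big[e^{\ii tS_n}(\tfrac12t^2U+t^3T(\xi))\big]+O\big(n^{-1}(t^4+t^6)\big).
\end{equation}
Apply Lemma \ref{decay}, taking each term of $U$ as $G$ and absorbing each monomial of $T$ into the $\phi_k$. The middle term on the right of (\ref{exp}) is then $O(n^{-1/2}(t^2+|t|^3)e^{-ct^2})$.

We now compute $\E Z(\xi)$ from a smooth array. Let $\Gamma$ be the covariance matrix of $\X$ with the blocks $j\sim k$ replaced by zero; its norm is at most $\gamma$. Let $\Y$ be centered Gaussian with covariance $I+\Gamma/\gamma\le2I$, and put $\bar\xi_k=n^{-1/2}P_{\sqrt\gamma}\,g_k(\Y_k)$. A bar will denote the corresponding quantities for this array. On every separated set, $\X$ has the law of $\sqrt\gamma\,\Y+\sqrt{1-\gamma}\,\zeta$, with an independent standardized $\zeta$. Hence
$$\E Z(\xi)=\E Z(\bar\xi),\qquad\sigma_n^2-v=\bar\sigma_n^2-\bar v .$$
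Since $|\sigma_n^2-v|\le\gamma$ and $\bar v\le\gamma$, we have $v-\bar v\ge\sigma_0^2/2$. The array $\Y$ satisfies (\ref{row}) with $m=1$ and constant $2$, and its distinct neighbours are independent. So (\ref{exp}) holds for $\bar\xi$ as well. Bounding its middle term by absolute values,
\begin{equation}\label{expbar}
e^{-t^2\bar v/2}\,\E Z(\xi)=\bar\varphi(t)+O\big(n^{-1/2}(t^2+|t|^3)\big).
\end{equation}

We finish with the second order Poincar\'e argument of Chatterjee (2009). As a function of $\Y$, the sum $\bar S_n$ has gradient of length $O(1)$ and Hessian of spectral norm $O(n^{-1/2})$. Let $\Y'$ be an independent copy of $\Y$. Gaussian interpolation gives $\bar\varphi'(t)=-t\,\E[\Theta e^{\ii t\bar S_n}]$ and $\E\Theta=\bar\sigma_n^2$, where
$$\Theta=\int_0^1\nabla\bar S_n(\Y)^\top(I+\Gamma/\gamma)\,\nabla\bar S_n\big(u\Y+\sqrt{1-u^2}\,\Y'\big)\,du .$$
This function of $(\Y,\Y')$ has Lipschitz constant $O(n^{-1/2})$, so $\Var\,\Theta\le C/n$. Thus $\bar\varphi'(t)=-t\bar\sigma_n^2\bar\varphi(t)+O(|t|n^{-1/2})$, which gives $\bar\varphi(t)=e^{-t^2\bar\sigma_n^2/2}+O(t^2n^{-1/2})$. Insert this in (\ref{expbar}), multiply by $e^{-t^2(v-\bar v)/2}$ and compare with (\ref{exp}). Since $v-\bar v+\bar\sigma_n^2=\sigma_n^2$, we obtain (\ref{goal}). \eop

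\section{Examples and applications of Theorem \ref{main}}

\subsection{Sharpness of the conditions}

\noindent{\it Compactness cannot simply be deleted from the theorem of BS.} Let $Z,\zeta_1,\zeta_2,\dots$ be independent standard normal variables. For $n=2N$ and $k\le N$ put
$$X_{2k-1}=\zeta_k,\qquad X_{2k}=\frac{n\zeta_k+Z}{\sqrt{n^2+1}},\qquad g_{2k-1}(x)=\cos(nx),\qquad g_{2k}(x)=\cos(\sqrt{n^2+1}\,x).$$
For any $m\ge1$ take $f_{k,n}=N^{-1/2}\Pi_{\ge m}g_k$. Then $\rho_{jk}\le|j-k|^{-2}$ for $j\ne k$, and the functions $\sqrt nf_{k,n}$ are bounded in every $L^q$. So the covariance assumptions of Theorem 1\,(ii) of BS hold, together with (L), (T) and (Q). Since $\|\Pi_{<m}g_k\|=O(n^me^{-n^2/2})$, we have in $L^2$
$$S_n=2\cos(Z/2)\,N^{-1/2}\sum_{k=1}^N\cos(n\zeta_k+Z/2)+o(1).$$
Conditioning on $Z$, we find that $\E S_n^2\to1+e^{-1/2}$ and $S_n\Rightarrow\sqrt{1+\cos Z}\;\zeta_1$, which is not Gaussian. In agreement with (\ref{mix}), $U_n\to\cos Z-e^{-1/2}$ in probability. For $m=1$ the functions $\sqrt nf_{k,n}$ are uniformly bounded, so the assumption $\rho_*<1$ cannot be dropped from Theorem \ref{BE} either.

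\smallskip
\noindent{\it Condition {\rm (Q)} is not automatic.} Let $m\ge2$, $r=n^{-1/m}$, $X_k=\sqrt{1-r}\,\zeta_k+\sqrt r\,Z$ and $f_{k,n}=n^{-1/2}H_m$. Then (\ref{row}), (\ref{stand}), (L) and $\rho_*<1$ hold. The addition formula for Hermite polynomials gives $S_n\Rightarrow\sqrt{m!}\,\zeta_1+H_m(Z)$.

\smallskip
\noindent{\it Condition {\rm (L)} is not necessary when $\rho_*=1$.} If $X_{2k-1}=X_{2k}=\zeta_k$, one can add a function to $f_{2k-1,n}$ and subtract it from $f_{2k,n}$ without changing $S_n$.

\subsection{Moving windows and rare events}

Let $(X_{t,n})$ be a centered scalar Gaussian array with $|\E X_{s,n}X_{t,n}|\le\rho(s-t)$ and $\sum_j\rho(j)^m<\infty$. Assume that, for each $h$, the covariance matrices of $h$ consecutive observations have eigenvalues bounded away from zero, uniformly in their position and in large $n$. This is a natural assumption for the locally stationary processes considered in BS. Let $\X_n(k)$ be the standardization of the window $(X_{k+1,n},\dots,X_{k+\nu,n})$.

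Then $\rho_{jk}\le C\max_{|i|<\nu}\rho(j-k+i)$, so (\ref{row}) and (T) hold. Overlapping windows have correlation one, but (G) holds. Indeed, distant windows have $\rho_{jk}\le1/2$. Two nearby windows are the image of the distinct observations they contain under a matrix whose singular values are bounded away from zero. By Theorem \ref{main}\,(ii), every array of rank at least $m$ satisfying (\ref{stand}) and (L) obeys the CLT. No convergence of the functions is needed.

For a concrete case without compactness, let $(X_k)$ be a stationary standardized scalar Gaussian sequence with summable correlations. Let $A_n$ be arbitrary Borel sets with $p_n=\PP(X_0\in A_n)\to0$ and $np_n\to\infty$. At lag $j\ne0$, the covariance of the indicators is at most $\min(\rho_{0j}p_n,\,p_n^{2/(1+\rho_*)})$ in absolute value. By dominated convergence, (\ref{stand}) holds with $\sigma^2=1$ for $f_{k,n}=(\one_{A_n}-p_n)/\sqrt{np_n}$. Corollary \ref{stat} gives
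$$\frac{\#\{k\le n:X_k\in A_n\}-np_n}{\sqrt{np_n}}\Rightarrow\mathcal N(0,1).$$

\begin{thebibliography}{99}\small

\bibitem{Ar} Arcones, M.A. (1994) Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\em Ann. Probab.} {\bf 22}, 2242--2274.

\bibitem{BS} Bardet, J.-M. and Surgailis, D. (2013) Moment bounds and central limit theorems for Gaussian subordinated arrays. {\em J. Multivariate Anal.} {\bf 114}, 457--473. arXiv:1104.4732.

\bibitem{BH} Ben Hariz, S. (2026) A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

\bibitem{BM} Breuer, P. and Major, P. (1983) Central limit theorems for non-linear functionals of Gaussian fields. {\em J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem{Ch} Chatterjee, S. (2009) Fluctuations of eigenvalues and second order Poincar\'e inequalities. {\em Probab. Theory Related Fields} {\bf 143}, 1--40.

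\bibitem{CDP} Chen, W.-K., Dafnis, N. and Paouris, G. (2015) Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\em Adv. Math.} {\bf 280}, 643--689.

\bibitem{Go} Gowers, W.T. (2001) A new proof of Szemer\'edi's theorem. {\em Geom. Funct. Anal.} {\bf 11}, 465--588.

\bibitem{Ja} Janson, S. (1997) {\em Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem{Ji} Jirak, M. (2026) Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524.

\bibitem{MPZ} Mansanarez, P., Poly, G. and Zheng, G. (2026) Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem{Mc} McLeish, D.L. (1974) Dependent central limit theorems and invariance principles. {\em Ann. Probab.} {\bf 2}, 620--628.

\bibitem{MZ} Milesis, D. and Zheng, G. (2026) $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.

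\bibitem{NN} Nourdin, I. and Nualart, D. (2020) The functional Breuer--Major theorem. {\em Probab. Theory Related Fields} {\bf 176}, 203--218.

\bibitem{NNP} Nourdin, I., Nualart, D. and Peccati, G. (2021) The Breuer--Major theorem in total variation: improved rates under minimal regularity. {\em Stochastic Process. Appl.} {\bf 131}, 1--20.

\bibitem{NPP} Nourdin, I., Peccati, G. and Podolskij, M. (2011) Quantitative Breuer--Major theorems. {\em Stochastic Process. Appl.} {\bf 121}, 793--812.

\bibitem{NPY} Nourdin, I., Peccati, G. and Yang, X. (2019) Berry--Esseen bounds in the Breuer--Major CLT and Gebelein's inequality. {\em Electron. Commun. Probab.} {\bf 24}, no.~34.

\bibitem{NP} Nualart, D. and Peccati, G. (2005) Central limit theorems for sequences of multiple stochastic integrals. {\em Ann. Probab.} {\bf 33}, 177--193.

\bibitem{Pi} Pisier, G. (2000) An inequality for $p$-orthogonal sums in non-commutative $L_p$. {\em Illinois J. Math.} {\bf 44}, 901--923.

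\bibitem{Sa} Sato, K. (1999) {\em L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem{SS} Scott, A.D. and Sokal, A.D. (2005) The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. {\em J. Stat. Phys.} {\bf 118}, 1151--1261.

\bibitem{So} Soulier, Ph. (2001) Moment bounds and central limit theorem for functions of Gaussian vectors. {\em Statist. Probab. Lett.} {\bf 54}, 193--203.

\bibitem{Ta} Taqqu, M.S. (1977) Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. {\em Z. Wahrsch. verw. Gebiete} {\bf 40}, 203--238.

\end{thebibliography}
\end{document}
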